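\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
 {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\cl}{{\mathfrak l}}
\newcommand{\cz}{{\mathfrak z}}
\newcommand{\su}{{\mathfrak{su}}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\wb}{\overline}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Evol}{Evol}
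\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Repart}{Re}
\DeclareMathOperator{\Impart}{Im}
\begin{document}
\begin{center}
{\bf\Large The Lie algebra of real analytic vector fields\\[1.5mm]
is the Lie algebra of a free group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
\noindent
Let $M$ be a compact, connected real analytic manifold of positive
dimension. We construct a connected Lie group of real analytic
diffeomorphisms of~$M$ whose Lie algebra is the whole Silva space
$\Gamma^\omega(TM)$, and which is free as an abstract group.
It has no non-trivial one-parameter subgroups, although the group
$\Diff^\omega(M)$, with the same Lie algebra, is $L^1$-regular.
The construction also proves Lie's Third Theorem for the Lie algebra
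of each local Silva--Lie group which submerses onto $\Diff^\omega(M)$
or onto a non-solvable analytic current group. In particular,
central extensions of analytic loop algebras belong to Lie groups
even if their period groups are dense.
\end{abstract}
{\bf Classification:} 22E65 (primary); 17B66, 20E05, 46A13, 58D05.

\section*{Introduction and statement of main results}
We study how much of the Lie theory of an infinite-dimensional Lie group
is determined by its Lie algebra. Lie groups are modelled on Hausdorff
locally convex spaces, and smoothness is understood as in
\cite{Mil,Ne2,GaN}. Throughout, $M$ is a compact, connected real analytic
manifold of positive dimension.\\[3mm]
{\bf Milnor's problem.}
A Lie group is \emph{regular} if each smooth curve in its Lie algebra has
a product integral which depends smoothly on the curve. Such groups have an
exponential function, and the simply connected ones are determined by their
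Lie algebras~\cite{Mil}. Milnor asked if regularity is automatic when the
modelling space is complete. Recently, Han and Saluta~\cite{HaS} found
counterexamples, starting from Golod--Shafarevich nil algebras.
Abelian examples on incomplete spaces were known
before~\cite[Theorem~B]{SEM}.

These examples leave the question open for the Lie algebras which occur in
geometry. Consider the Lie group $\Diff^\omega(M)$ of real analytic
diffeomorphisms \cite{KaM,DaS}. Its Lie algebra is the Silva space
$\Gamma^\omega(TM)$ of real analytic vector fields (with the negative of
the usual bracket), and Gl\"ockner~\cite{Glo} proved that it is even
$L^1$-regular. One might expect every Lie group with this Lie algebra
to be regular, at least if it acts faithfully on~$M$. This is not so.\\[3mm]
{\bf Theorem A.}
\emph{There are a connected Lie group~$H$ and an injective smooth
homomorphism $\iota\colon H\to\Diff^\omega(M)$ such that:}
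\begin{itemize}
\item[\rm(a)]
\emph{$\Lie(\iota)\colon\Lie(H)\to\Gamma^\omega(TM)$ is an isomorphism of
topological Lie algebras.}
\item[\rm(b)]
\emph{$H$ is a free group, whence every homomorphism $\R\to H$ is trivial.}
\item[\rm(c)]
\emph{$\iota(H)$ is dense in the identity component $\Diff^\omega(M)_0$.}
\end{itemize}
\emph{In particular, $H$ is not regular, and the universal covering groups
of~$H$ and $\Diff^\omega(M)_0$ are non-isomorphic Lie groups with the same
Lie algebra.}\\[3mm]
Thus every real analytic vector field is the velocity of a smooth curve
in~$H$, but $H$ does not contain the flow of any non-zero vector
field.\\[3mm]
{\bf Lie's Third Theorem in the presence of dense periods.}
Since the work of van Est and Korthagen~\cite{EaK} and of Douady and
Lazard~\cite{DaL}, central extensions with non-discrete period groups
have been the standard counterexamples to Lie's Third Theorem in
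infinite dimensions (see also \cite{PaS,Ne1,Ne2}). Wockel and
Zhu~\cite{WaZ} integrate them to Lie $2$-groups. For the following
Lie algebras, ordinary Lie groups suffice.\\[3mm]
{\bf Theorem B.}
\emph{Let $\cg=\Gamma^\omega(TM)$, or let $\cg=C^\omega(M,\cl)$ for a
finite-dimensional real Lie algebra~$\cl$ which is not solvable.}
\begin{itemize}
\item[\rm(a)]
\emph{For each Silva space~$\cz$ and each continuous $2$-cocycle
$\omega\colon\cg\times\cg\to\cz$, the central extension
$\cg\oplus_\omega\cz$ is the Lie algebra of a Lie group.}
\item[\rm(b)]
\emph{For $\cg=C^\omega(\Sph^1,\su(2)\oplus\su(2))$ and $\cz=\R$, one can
choose~$\omega$ such that $\cg\oplus_\omega\cz$ is not the Lie algebra
of any regular Lie group.}
\end{itemize}
{\bf The main result.}
Both theorems rest on the following one. A map is called a
\emph{submersion} at a point if, in suitable charts, it is the projection
of a product of two locally convex spaces onto one factor.\\[3mm]
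{\bf Theorem C.}
\emph{Let $G=\Diff^\omega(M)$, or let $G=C^\omega(M,L)$ for a connected,
non-solvable, finite-dimensional Lie group~$L$. Let $\cG$ be a local Lie
group modelled on a Silva space, and $\theta\colon\cG\to G$ be a smooth
local homomorphism which is a submersion at the identity. Then there is a
connected Lie group~$H$ with $\Lie(H)=\Lie(\cG)$ which is free as an
abstract group, together with an injective smooth homomorphism
$\iota\colon H\to G$ such that $\Lie(\iota)=\Lie(\theta)$.}\\[3mm]
Note that $\iota$ is injective however large the kernel of $\Lie(\theta)$
may be. Applying the theorem to the projection
$\cG\times\Diff^\omega(\Sph^1)\to\Diff^\omega(\Sph^1)$, we get:\\[3mm]
{\bf Corollary D.}
\emph{If $\cg$ is the Lie algebra of any local Lie group modelled on a
Silva space, then $\cg\oplus\Gamma^\omega(T\Sph^1)$ is the Lie algebra of a
Lie group.}\\[3mm]
{\bf Methods.}
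A Silva space is exhausted by a sequence of compact sets. We define a chart
for~$H$ on one compact set after the other. At each stage, certain products
of points chosen earlier are kept fixed, and all other points are moved
slightly so that they become new free generators. The next definition says
what is needed for this (for local Lie groups and small neighbourhoods,
see~\ref{locgp}).\\[3mm]
{\bf Definition.}
Let $W\sub E$ be a small neighbourhood in a local Lie group modelled on~$E$,
and $\theta\colon W\to Q$ be a local homomorphism to a group~$Q$. We say
that $\theta$ \emph{admits free perturbations} if there is a set $\cX$ of
subsets of~$W$ with $\emptyset\in\cX$ and the following properties.
\begin{itemize}
\item[(F1)]
For each $X\in\cX$, the homomorphism from the free group on~$X$ to~$Q$
which extends $\theta|_X$ is injective.
\item[(F2)]
Let $X\in\cX$, let $D\sub K\sub W$ be compact sets with $0\in D$, and let
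$N\sub E$ be a $0$-neighbourhood. Then there is a $C^\infty$-diffeomorphism
$\Theta\colon E\to E$ with
\[
\Theta|_D=\id_D,\qquad \Theta'(0)=\id_E,\qquad (\Theta-\id_E)(E)\sub N,
\]
such that $Y:=\Theta(K\setminus D)$ is disjoint from~$X$ and
$X\cup Y\in\cX$.
\end{itemize}
{\bf Theorem E.}
\emph{Let $\cG$ be a local Lie group modelled on a Silva space~$E$, and
assume that $\theta\colon W\to Q$ admits free perturbations. Then some free
subgroup~$H$ of~$Q$ is a connected Lie group modelled on~$E$, in such a way
that the inclusion $H\to Q$ has the form $\theta\circ\phi$ near the identity,
for a smooth local homomorphism $\phi\colon H\to\cG$ which induces an
isomorphism of topological Lie algebras.}\\[3mm]
For diffeomorphisms, we obtain freeness from natural boundaries. Each
generator extends holomorphically to a tube around~$M$, and maps its boundary
to a rough hypersurface. We arrange that no two pieces of these
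hypersurfaces are holomorphically equivalent. If a relation is continued
analytically up to the first boundary, two of its letters are then forced
to cancel.\\[3mm]
{\bf General context.}
Several ingredients have antecedents. Free topological groups can be
infinite-dimensional topological manifolds (Zarichnyi~\cite{Zar}).
The use of Baire's Theorem to find large independent sets goes back to
Mycielski~\cite{Myc}. Singularities of analytic continuations were used to
exclude relations by White~\cite{Whi}, and for the inequivalence of generic
boundaries, compare Burns, Shnider and Wells~\cite{BSW}.

Our method depends on $\sigma$-compactness. It does not decide whether
Theorems~A and~B have analogues for the Fr\'echet spaces of smooth vector
fields and smooth currents. Nor does it decide whether the second summand
in Corollary~D can always be omitted.

\section{Preliminaries and notation}
We write $\N=\{1,2,\ldots\}$. The closure of a set~$S$ is denoted
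by~$\wb{S}$.
\begin{numba}\label{silva}
A \emph{Silva space} is the locally convex direct limit $E=\bigcup_nE_n$
of Banach spaces $E_1\sub E_2\sub\cdots$ with compact inclusion maps.
We use the following facts (see \cite{Flo} and \cite[Section~9]{DL}).
\begin{itemize}
\item[(a)]
$E$ is Hausdorff and complete, and finite products of Silva spaces are
Silva spaces. Each compact subset of~$E$ is a compact subset of some~$E_n$,
and hence metrizable.
\item[(b)]
There are compact sets $0\in B_1\sub B_2\sub\cdots$ in~$E$ such that each
compact set is contained in some~$B_n$, and such that a subset of~$E$ is open
if its intersection with each~$B_n$ is open in~$B_n$.
\item[(c)]
A map from an open set $U\sub E$ to a locally convex space is smooth if its
restriction to $U\cap E_n\sub E_n$ is smooth for each~$n$.
\end{itemize}
Each point of $U\cap E_n$ has a neighbourhood in~$E_n$ which is contained in
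a compact subset of~$U$. Hence (c) implies:
\begin{itemize}
\item[(d)]
A map on~$U$ is smooth if, on each compact subset of~$U$, it coincides with
some smooth map defined on~$U$.
\end{itemize}
\end{numba}
\begin{numba}\label{locgp}
By a \emph{local Lie group} $\cG$ modelled on~$E$, we mean a germ at~$0$ of a
smooth multiplication and a smooth inversion on~$E$ which satisfy the group
axioms, with neutral element~$0$. Its Lie algebra $\Lie(\cG)$ is~$E$, with
the usual bracket obtained from the second order Taylor polynomial of the
multiplication. We call an open $0$-neighbourhood~$W$ \emph{small} if
$W=W^{-1}$ and all products of at most eight elements of~$W$ are defined and
obey the group axioms. A map $\theta\colon W\to Q$ to a group is a
\emph{local homomorphism} if $\theta(a^{-1}b)=\theta(a)^{-1}\theta(b)$
whenever $a,b,a^{-1}b\in W$.
\end{numba}
\begin{numba}\label{locglob}
Lie groups can be built from local data \cite[Theorem~II.2.1]{Ne2}.
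Let $H$ be a group and $U=U^{-1}\sub H$ be a subset which carries a smooth
manifold structure for which inversion is smooth. Assume that there is an
open symmetric subset $U'\sub U$ which contains the identity,
generates~$H$, and satisfies $U'U'\sub U$, with smooth multiplication
$U'\times U'\to U$. Then $H$ has a Lie group structure which agrees with the
given manifold structure near the identity.
\end{numba}
\begin{numba}
A \emph{term} is an expression built from variables and the neutral element
by means of the binary operation $(a,b)\mapsto a^{-1}b$. Its \emph{depth} is
the maximal number of nested applications of this operation. A term in $r$
variables is \emph{defined at} $\xi\in W^r$ if the values at~$\xi$ of the
term and of all its subterms lie in~$W$. This is an open condition on~$\xi$.
Two terms are \emph{freely equal} if they represent the same element of the
free group on the variables.
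\end{numba}
In a local group, freely equal terms may have different values. However,
equality of the values persists under small changes of the arguments.
\begin{la}\label{rigid}
Let $W$ be small. Let $s$ and $t$ be freely equal terms which are defined at
$\xi\in W^r$ and satisfy $s(\xi)=t(\xi)$. Then $s=t$ on a neighbourhood
of~$\xi$.
\end{la}
\begin{proof}
Choose a convex open neighbourhood~$O$ of~$\xi$ on which $s$, $t$ and
$s^{-1}t$ are defined. Fix $\zeta\in O$ and $u\in E^r$. With a smooth map
$f\colon O\to W$, associate the affine bijection
\[
A_f\colon E\to E,\qquad w\mapsto \Ad(f(\zeta))\,w
+\frac{d}{d\tau}\Big|_{\tau=0}f(\zeta+\tau u)f(\zeta)^{-1}.
\]
By the product rule, $A_{f^{-1}g}=A_f^{-1}\circ A_g$ if $f$, $g$ and
$f^{-1}g$ take values in~$W$. Hence $A_{s^{-1}t}$ is obtained by evaluating
the word $s^{-1}t$ at $A_{\pr_1},\ldots,A_{\pr_r}$ in the affine group
of~$E$. Thus $A_{s^{-1}t}=\id_E$. As $\zeta$ and $u$ were arbitrary,
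$s^{-1}t$ has derivative zero on~$O$ and is constant there.
\end{proof}

\section{Proof of Theorem~E}
Choose a continuous seminorm~$q$ on~$E$ with $\{q<2\}\sub W$. Put
\[
B:=\{q<1\},\qquad L_n:=B_n\cap\{q\leq 1-1/n\},
\]
with $B_n$ as in \ref{silva}\,(b). Each compact subset of~$B$ lies in
some~$L_n$, and a subset of~$B$ is open if its intersection with each~$L_n$
is open in~$L_n$.
\begin{numba}
We construct, for $n\geq0$, diffeomorphisms $\Psi_n$ of~$E$, compact sets
$V_n\sub C_n\sub B$ and sets $X_n\in\cX$. Writing
\[
K_n:=\Psi_n(C_n),\qquad
D_n:=K_n\cup\Psi_n(V_n)^{-1}\Psi_n(V_n),
\]
we require the following, where (ii) and (iv) concern $n\geq1$:
\begin{itemize}
\item[(i)]
$\Psi_n(0)=0$, $\Psi_n'(0)=\id_E$, and $q(\Psi_n(x)-x)\leq1-2^{-n}$ for all
$x\in E$.
\item[(ii)]
$C_{n-1}\cup L_n\sub C_n$, $\Psi_n=\Psi_{n-1}$ on $C_{n-1}$, and $V_n$ is a
neighbourhood of $V_{n-1}$ in~$C_n$.
\item[(iii)]
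$D_n\sub\Psi_n(B)$.
\item[(iv)]
$K_n=D_{n-1}\cup Y_n$ and $X_n=X_{n-1}\cup Y_n$ for some set~$Y_n$, both
unions being disjoint.
\item[(v)]
$\theta$ is injective on~$D_n$.
\end{itemize}
Note that $\Psi_n(B)\sub W$, by~(i). By (iv) and induction, each element
of~$D_n$ is the value of a term of depth at most~$n$ at elements of~$X_n$,
all of whose subterms have values in~$D_n$. In particular, $\theta(D_n)$ is
contained in the group generated by $\theta(X_n)$.

We start with $\Psi_0:=\id_E$, $C_0:=V_0:=\{0\}$ and $X_0:=\emptyset$.
\end{numba}
\begin{numba}
Let $n\geq1$ and assume that stage $n-1$ is complete. Then
\[
C_n:=L_n\cup\Psi_{n-1}^{-1}(D_{n-1})
\]
is a compact subset of~$B$ which contains $C_{n-1}$. Apply (F2) with
$X=X_{n-1}$, $D=D_{n-1}$, $K=\Psi_{n-1}(C_n)$ and $N=\{q<2^{-n}\}$. Put
\[
\Psi_n:=\Theta\circ\Psi_{n-1},\qquad Y_n:=\Theta(K\setminus D),\qquad
X_n:=X_{n-1}\cup Y_n.
\]
Then (i), (iv) and the first two parts of~(ii) hold. By (F1), $\theta$ is
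injective on~$Y_n$ and $\theta(Y_n)$ does not meet the group generated by
$\theta(X_{n-1})$. Together with (v) for $n-1$, this shows that
\begin{equation}\label{injK}
\mbox{$\theta$ is injective on $K_n$.}
\end{equation}
\end{numba}
\begin{numba}
It remains to choose~$V_n$. Fix a metric on~$C_n$. For $k\in\N$, let
$V^{(k)}$ be the closed $\frac1k$-neighbourhood of $V_{n-1}$ in~$C_n$, and
\[
D^{(k)}:=K_n\cup\Psi_n(V^{(k)})^{-1}\Psi_n(V^{(k)}).
\]
These compact sets decrease. Their intersection is~$K_n$, because
\[
\Psi_n(V_{n-1})^{-1}\Psi_n(V_{n-1})\sub D_{n-1}\sub K_n.
\]
Hence there is $k_0$ such that $D^{(k_0)}$ lies in the open set
$\Psi_n(B)\sub W$. We claim that $\theta$ is injective on $D^{(k)}$ for some
$k\geq k_0$. Then $V_n:=V^{(k)}$ completes the induction step.

If the claim is false, there are $d_k\not=d_k'$ in $D^{(k)}$ with
$\theta(d_k)=\theta(d_k')$, for each $k\geq k_0$. Write both as values of
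terms of depth at most~$n$ at elements of~$X_n$, with all subterms taking
values in $D^{(k)}$. Up to renaming variables, there are only finitely many
pairs of such terms. After passing to a subsequence, we therefore have
\[
d_k=s(\xi_k),\qquad d_k'=t(\xi_k)
\]
for fixed terms $s$, $t$ and tuples $\xi_k\in X_n^r$ with pairwise distinct
entries, which converge to some $\xi\in K_n^r$. By (F1), $s$ and~$t$ are
freely equal. They are defined at~$\xi$, since the values of their subterms
at~$\xi_k$ lie in the compact subset $D^{(k_0)}$ of~$W$. Moreover, $s(\xi)$
and $t(\xi)$ belong to $\bigcap_kD^{(k)}=K_n$. As $\theta$ is a local
homomorphism to a group, free equality gives
$\theta(s(\xi))=\theta(t(\xi))$. Thus $s(\xi)=t(\xi)$, by~(\ref{injK}).
Now Lemma~\ref{rigid} yields $d_k=d_k'$ for large~$k$, a contradiction.
\end{numba}
\begin{numba}
Define $\Phi\colon B\to W$ by $\Phi|_{C_n}:=\Psi_n|_{C_n}$. This map is
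injective, and it is smooth by \ref{silva}\,(d). Since each compact line
segment in~$B$ lies in some~$C_n$, we have $\Phi'(0)=\id_E$. By~(v),
\[
j:=\theta\circ\Phi\colon B\to Q
\]
is injective. By~(ii), the set $V:=\bigcup_nV_n$ is open, and each compact
subset of~$V$ is contained in some~$V_n$. For $x,y\in V_n$, we have
$\Phi(x)^{-1}\Phi(y)\in D_n\sub K_{n+1}$. We can therefore define
\[
d\colon V\times V\to B,\qquad
d(x,y):=\Phi^{-1}\big(\Phi(x)^{-1}\Phi(y)\big).
\]
On $V_n\times V_n$, the map $d$ is given by the same formula with
$\Psi_{n+1}$ in place of~$\Phi$. Hence $d$ is smooth, by \ref{silva}\,(d).
Also $j(d(x,y))=j(x)^{-1}j(y)$.

Put $i(x):=d(x,0)$, and let $U$ be the connected component of~$0$ in
$V\cap i^{-1}(V)$. As $j$ is injective, $i$ restricts to a smooth involution
of~$U$. The map $m(x,y):=d(i(x),y)$ is smooth on $U\times U$, and
$j(m(x,y))=j(x)j(y)$. Choose a connected open $0$-neighbourhood
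$U'=i(U')\sub U$ with $m(U'\times U')\sub U$, and let $H\sub Q$ be the group
generated by~$j(U')$. The map $U\to Q/H$, $x\mapsto j(x)H$ is locally
constant, whence $j(U)\sub H$. By \ref{locglob}, $H$ is a connected Lie
group for which $j^{-1}$ is a chart near the identity.

Since $\Phi(m(x,y))=\Phi(x)\Phi(y)$ and $\Phi'(0)=\id_E$, the map
$\phi:=\Phi\circ j^{-1}$ has the asserted properties. Finally, $H$ is
contained in the group generated by $\bigcup_n\theta(X_n)$, which is free
by~(F1). So $H$ is free, by the Nielsen--Schreier Theorem. $\,\square$

\section{Tools to achieve general position}\label{tools}
In this section and the next two, $E=E_0\times E'$ is a Silva space, where
$E_0$ is either $\Gamma^\omega(TM)$ or $C^\omega(M,\cl)$. We write
$\pr\colon E\to E_0$ for the projection.
\begin{numba}\label{tubes}
By~\cite{Gra}, we may assume that $M$ is a real analytic submanifold of
some~$\R^\ell$. Let $\sigma$ be complex conjugation on~$\C^\ell$, and
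$M^*\sub\C^\ell$ be a $\sigma$-invariant complexification of~$M$ with
$M^*\cap\R^\ell=M$. The function $\rho(z):=|\Impart z|^2$ on~$M^*$ vanishes
precisely on~$M$, and its Hessian is positive definite on $iT_xM$ for
$x\in M$. Shrink $M^*$ to a tubular neighbourhood of~$M$ given by the
Morse--Bott Lemma. Then $M^*$ is connected and non-compact, and for all
sufficiently small $r>0$ the \emph{tube}
\[
T_r:=\{z\in M^*\colon|\Impart z|<r\}
\]
is connected and relatively compact, with $d\rho\not=0$ along its real
analytic boundary $\partial T_r$. Only such~$r$ will be considered.

Elements of~$E_0$ extend to holomorphic sections of $TM^*$ (respectively, of
$M^*\times\cl_\C$) on some tube. The space $E_0$ is the direct limit, for
$r\to0$, of the Banach spaces of bounded holomorphic sections on~$T_r$ which
are real on~$M$. For $s\in\{0,1\}$, let $F^s_r$ be the closure, in the
$C^s$-norm on $\wb{T_r}$, of the space of those sections which are real
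on~$M$ and holomorphic near~$\wb{T_r}$. This real Banach space embeds
continuously in~$E_0$. Each compact subset of~$E_0$ is a compact subset of
$F^s_r$ for all sufficiently small~$r$.
\end{numba}
\begin{numba}\label{peak}
(Peak functions). For $p\in\partial T_r$, put $b:=\Impart p$ and
\[
\lambda_p(\xi):=-i\,b\cdot\xi,\qquad
h_p(z):=\lambda_p(z-p)-\tfrac14\,(z-p)\cdot(z-p),
\]
where the dot is the standard complex bilinear form on~$\C^\ell$. Then
$d\rho_p=2\Repart\lambda_p$, whence
\begin{equation}\label{tangent}
T_p(\partial T_r)=\{\xi\in T_pM^*\colon\Repart\lambda_p(\xi)=0\}.
\end{equation}
Let $z\in\wb{T_r}$ and write $z-p=x+iy$. As $|b+y|\leq|b|$, we have
$b\cdot y\leq-\frac12|y|^2$. Therefore
\begin{equation}\label{peakest}
\Repart h_p(z)=b\cdot y-\tfrac14|x|^2+\tfrac14|y|^2\leq-\tfrac14|z-p|^2.
\end{equation}
Moreover, $h_{\sigma(p)}(z)$ is the complex conjugate of $h_p(\sigma(z))$.
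So, for $c\in\C$ and $k\in\N$, the entire function
$c\,e^{kh_p}+\bar c\,e^{kh_{\sigma(p)}}$ is real on~$M$.
\end{numba}
\begin{numba}\label{pert}
(A space of perturbations). Let $D\sub K\sub E$ be compact sets with
$0\in D$. Let $F=F^s_r$, viewed as a subspace of $E_0\times\{0\}\sub E$, and
let $\ve>0$. There are smooth functions $\chi_j\colon E\to[0,\infty[$ for
$j\in\N$, each vanishing near~$D$, such that the sets $K\cap\{\chi_j>0\}$
form a basis for the topology of $K\setminus D$. In fact, $K$ is metrizable
and carries the weak topology, so that we can take compositions of
continuous linear maps $E\to\R^n$ with compactly supported bump functions.

After multiplying $\chi_j$ by a small positive constant, we may assume that
\[
\chi_j\leq\ve\,2^{-j},\qquad
|d\chi_j(x,u)|\leq2^{-j-1}\|u\|_F\quad\mbox{for $x\in E$, $u\in F$,}
\]
and that the derivatives of order at most~$j$ of the restrictions of $\chi_j$
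to the first~$j$ Banach steps of~$E$ are bounded by~$2^{-j}$.

Let $\cV$ be the set of all sequences $v=(v_j)_{j\in\N}$ in the open unit
ball of~$F$, with the product topology. It is completely metrizable and
hence a Baire space. For $v\in\cV$, define
\[
f_v\colon E\to F,\quad f_v(x):=\sum_{j=1}^\infty\chi_j(x)v_j,
\qquad\mbox{and}\qquad\Theta_v:=\id_E+f_v.
\]
Then $f_v(x)$ is continuous in $(v,x)$, and $f_v$ is smooth by
\ref{silva}\,(c). Moreover, $\|f_v(x)\|_F\leq\ve$, $f_v|_D=0$ and
$f_v'(0)=0$.

The map $\Theta_v$ is a $C^\infty$-diffeomorphism of~$E$. To see this, let
$y\in E$. The solutions of $\Theta_v(x)=y$ are the points $x=y-u$ with
$u\in F$ and $u=f_v(y-u)$. The self-map $u\mapsto f_v(y-u)$ of~$F$ has
Lipschitz constant at most~$\frac12$, and thus a unique fixed point~$u(y)$.
By the Implicit Function Theorem, $u(y)$ is smooth in~$y$ on each Banach
step, and hence on~$E$.
\end{numba}
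\begin{numba}
For a map~$a$ from a subset of~$\C^\ell$ to a Euclidean space, a subset~$O$
of its domain, and $t>0$, let
\[
\osc(a,O,t):=\sup\{|a(p)-a(p')|\colon p,p'\in O,\ |p-p'|\leq t\},
\]
with $\sup\emptyset:=0$. A \emph{modulus} is a non-decreasing real
function~$\mu$ on $]0,\infty[$ such that $\mu(t)\geq t$, and $\mu(t)\to0$ as
$t\to0$. We say that $(a,O)$ is \emph{$\mu$-dominated} by $(b,O')$ if there
is $c\in\N$ such that
\begin{equation}\label{domi}
\osc(a,O,t)\leq c\,\osc(b,O',ct)+c\,\mu(ct)\quad\mbox{for all $t>0$.}
\end{equation}
\end{numba}
\begin{la}\label{baire}
Let $\mu$ be a modulus, $O,O'\sub\partial T_r$ be open sets and $Z$ be a
compact space. Let $a(v,z)$ and $b(v,z)$ be continuous maps from
$\partial T_r$ to Euclidean spaces, which depend continuously on
$(v,z)\in\cV\times Z$ in the supremum norm. Assume that, for each $v\in\cV$
and each neighbourhood of~$v$, there are $\eta>0$, a finite set $P\sub O$ and
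a sequence $(v^k)_{k\in\N}$ in this neighbourhood such that, uniformly in
$z\in Z$:
\begin{itemize}
\item[\rm(a)]
$b(v^k,z)\to b(v,z)$ uniformly on~$O'$;
\item[\rm(b)]
$a(v^k,z)(p)\to a(v,z)(p)$ for each
$p\in\partial T_r\setminus(P\cup\sigma(P))$;
\item[\rm(c)]
$\max_{p\in P}|a(v^k,z)(p)-a(v,z)(p)|\geq\eta$ for large~$k$.
\end{itemize}
Then the set of all $v\in\cV$ such that $(a(v,z),O)$ is $\mu$-dominated by
$(b(v,z),O')$ for some $z\in Z$ is meagre in~$\cV$.
\end{la}
\begin{proof}
Fix $c\in\N$. The pairs $(v,z)$ which satisfy (\ref{domi}) form a closed set.
As $Z$ is compact, its projection $A_c\sub\cV$ is closed. We show that $A_c$
has empty interior. Given $v$ and a neighbourhood, take $\eta$, $P$ and
$v^k$ as in the hypothesis. By compactness of~$Z$, there is $t>0$ such that
\[
\osc(a(v,z),O,t)<\eta/4,\qquad
c\,\osc(b(v,z),O',ct)+c\,\mu(ct)<\eta/4
\]
for all $z\in Z$. Since $\partial T_r$ has positive dimension, we can choose
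$p'\in O\setminus(P\cup\sigma(P))$ with $|p-p'|\leq t$, for each $p\in P$.
Comparing the values at $p$ and~$p'$, we deduce from (b) and~(c) that
$\osc(a(v^k,z),O,t)>\eta/2$ for all~$z$, if $k$ is large. By~(a), the
right-hand side of (\ref{domi}) for $(v^k,z)$ is less than $\eta/2$ for
all~$z$, if $k$ is large. Then $v^k\notin A_c$.
\end{proof}

\section{Free families of real analytic diffeomorphisms}
We write $T_pS$ for tangent spaces, to be distinguished from the tubes~$T_r$
by the context. Let $g\colon\wb{T_r}\to M^*$ be a $C^1$-embedding. For
$p\in\partial T_r$, we set
\[
\tau_g(p):=g'(p)\big(T_p(\partial T_r)\big).
\]
Identifying real subspaces of~$\C^\ell$ with orthogonal projections, we
regard $\tau_g$ as a continuous map to a Euclidean space.
\begin{numba}
Call a family $(g_x)_{x\in X}$ in $\Diff^\omega(M)$ \emph{rough} if there
are radii $r(x)$ such that $g_x$ extends to a $C^1$-embedding
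$g_x\colon\wb{T_{r(x)}}\to M^*$ which is holomorphic on $T_{r(x)}$, and such
that the real hypersurfaces $\Sigma_x:=g_x(\partial T_{r(x)})$ of~$M^*$ have
the following properties. By a \emph{piece}, we mean a non-empty, relatively
open subset.
\begin{itemize}
\item[(R1)]
No piece of any $\Sigma_x$ is a $C^2$-submanifold.
\item[(R2)]
If a biholomorphic map~$\psi$ between connected open subsets of~$M^*$ takes a
piece of $\Sigma_x$ into $\Sigma_{x'}$, then $x=x'$ and $\psi$ is the
identity.
\item[(R3)]
There is a modulus~$\mu$ with
$\osc(\tau_{g_x},\partial T_{r(x)},t)\leq\mu(t)$ for all $x$ and~$t$.
\end{itemize}
\end{numba}
\begin{la}\label{free}
A rough family satisfies no non-trivial group relation.
\end{la}
\begin{proof}
Suppose otherwise, and take a shortest non-empty reduced word
$g_k\circ\cdots\circ g_1$ in the letters $g_x^{\pm1}$ which equals $\id_M$.
This word is cyclically reduced. We read the indices of its letters
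modulo~$k$. Each letter is a biholomorphic map $g_i\colon S_i\to R_i$ between
relatively compact open neighbourhoods of~$M$ with $C^1$-boundaries, and
extends to a homeomorphism of the closures. For a positive letter $g_i=g_x$,
the boundary $\partial S_i$ is real analytic and $\partial R_i=\Sigma_x$. For
a negative letter, the roles are reversed.

Put $\phi_i:=g_i\circ\cdots\circ g_1$ and $\phi_0:=\id$. Let $\Omega$ be the
open set of all~$z$ such that $\phi_{i-1}(z)\in S_i$ for $i=1,\ldots,k$, and
$N$ be its connected component containing~$M$. Each $\phi_i$ is defined
on~$\wb{N}$, and maps it homeomorphically onto the closure of the connected
open set $N_i:=\phi_i(N)\sub R_i$. By the Identity Theorem, $\phi_k=\id$
on~$\wb{N}$.

Since $M^*$ is connected and not compact, $\partial N\not=\emptyset$. For
$z\in\partial N$, the set
\[
I(z):=\{i\colon\phi_{i-1}(z)\in\partial S_i\}
=\{i\colon\phi_i(z)\in\partial R_i\}
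\]
is non-empty, as $z\notin\Omega$. We have $I(z')\sub I(z)$ for all
$z'\in\partial N$ close to~$z$. Choose $z$ such that $I(z)$ has minimal size.
Then $I(z')=I(z)$ for all such~$z'$.

Let $i\in I(z)$. Near $\phi_i(z)$, the boundary of~$N_i$ is contained in
$\partial R_i$. Take a small open neighbourhood~$O$ of $\phi_i(z)$ such that
$O\cap R_i$ is connected. Then $O\cap N_i$ is non-empty, open and closed in
$O\cap R_i$. Hence $O\cap N_i=O\cap R_i$, and
\[
O\cap\partial N_i=O\cap\partial R_i.
\]
Let $j$ be the first index after~$i$, in the cyclic order, which belongs to
$I(z)$. The composition $\psi:=g_{j-1}\circ\cdots\circ g_{i+1}$ of the
intermediate letters is biholomorphic on the union of~$N_i$ and a connected
open neighbourhood of $\phi_i(z)$. By the preceding, it takes a piece of
$\partial R_i$ into $\partial S_j$, and thus onto a piece of $\partial S_j$.

By (R1), either both of these hypersurfaces are boundaries of tubes, or
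neither is. So one of the letters $g_i$, $g_j$ is positive and the other is
negative. Starting from~$j$ instead of~$i$ if necessary, we may assume that
$g_i=g_x$ and $g_j=g_{x'}^{-1}$. Now (R2) gives $x=x'$ and $\psi=\id$ on
$N_i\supseteq M$. As $\psi$ is given by a reduced word of length less
than~$k$, this word is empty. Thus $g_{i+1}$ is the letter inverse to~$g_i$,
which is impossible in a cyclically reduced word.
\end{proof}
Let $\alpha\colon TM\to M$ be the exponential map of the Riemannian metric
induced by~$\R^\ell$. On a $0$-neighbourhood in $\Gamma^\omega(TM)$, the map
$y\mapsto\alpha\circ y$ is the inverse of a chart for $\Diff^\omega(M)$; see
\cite[Theorem~2.6 and Proposition~2.9]{DaS}. We choose this neighbourhood
$W_0$ so small that the fibre derivative $\partial_2\alpha$ is invertible at
all values of all $y\in W_0$. We also write $\alpha$ for a holomorphic
extension to a neighbourhood of $TM$ in $TM^*$, with values in~$M^*$.
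\begin{prop}\label{propdiff}
Let $W$ be a small neighbourhood in a local Lie group modelled on a Silva
space $E=\Gamma^\omega(TM)\times E'$, with $\pr(W)\sub W_0$. If
$\theta(x):=\alpha\circ\pr(x)$ defines a local homomorphism
$W\to\Diff^\omega(M)$, then $\theta$ admits free perturbations.
\end{prop}
\begin{proof}
Let $\cX$ be the set of all $X\sub W$ such that $(\theta(x))_{x\in X}$ is
rough. Then (F1) holds by Lemma~\ref{free}. To prove (F2), let $X$, $D$, $K$
and $N$ be given, and let $\mu$ be a modulus as in (R3) for~$X$.\\[2mm]
\emph{Step 1: Choice of the tube.}
Let $e_1,\ldots,e_\ell\in\Gamma^\omega(TM)$ be the tangential parts of the
coordinate vector fields of~$\R^\ell$. Choose $r$ so small that these fields
are holomorphic near $\wb{T_r}$ and span $T_pM^*$ over~$\C$ for all
$p\in\wb{T_r}$, and that $\pr(K)$ is compact in $F:=F^1_r$. As $\theta(K)$ is
a compact set of diffeomorphisms, we may decrease~$r$ such that each
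$y\in\pr(K)$ has the following property: $\alpha\circ y$ is an embedding of
$\wb{T_r}$, and $\partial_2\alpha$ is invertible at all values of~$y$.

This property defines an open subset of~$F$. Choose $\ve>0$ such that it is
shared by all $y+u$ with $y\in\pr(K)$ and $\|u\|_F\leq\ve$, and such that
these~$u$ satisfy $u\in N$ and $K+u\sub W$. Let $\chi_j$, $\cV$ and
$\Theta_v$ be as in~\ref{pert}. For $x\in K$, let
\[
g_{v,x}:=\alpha\circ\pr(\Theta_v(x))\colon\wb{T_r}\to M^*,
\qquad\tau_{v,x}:=\tau_{g_{v,x}}.
\]
Then $\tau_{v,x}$ depends continuously on $(v,x)\in\cV\times K$ in the
supremum norm.\\[2mm]
\emph{Step 2: General position.}
Fix a countable basis for the topology of $\partial T_r$ which includes the
empty set. We claim that some $v\in\cV$ has the following property.
\begin{itemize}
\item[$(*)$]
Let $x,x'\in K\setminus D$ and let $O\not=\emptyset$ and $O'$ be basic open
sets. If $x\not=x'$, or if $\wb{O'}$ is disjoint from $O\cup\sigma(O)$, then
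$(\tau_{v,x},O)$ is not $\mu$-dominated by $(\tau_{v,x'},O')$.
\end{itemize}
Fix $O$, $O'$ and $j,n\in\N$. Let $Z$ be the compact set of all
$(x,x')\in K^2$ with $\chi_j(x)\geq1/n$; if $\wb{O'}$ meets
$O\cup\sigma(O)$, we also require $\chi_j(x')=0$. These countably many cases
cover all situations in~$(*)$. By Baire's Theorem, it suffices to check the
hypotheses of Lemma~\ref{baire} for $a=\tau_{v,x}$ and $b=\tau_{v,x'}$.

Put $e_{\ell+l}:=e_l$, $c_l:=1$ and $c_{\ell+l}:=i$ for $1\leq l\leq\ell$.
For points $p_1,\ldots,p_{2\ell}\in O$ to be chosen, let
\[
u_k:=\frac1k\sum_{l=1}^{2\ell}
\big(c_l\,e^{kh_{p_l}}+\bar c_l\,e^{kh_{\sigma(p_l)}}\big)\,e_l\;\in F.
\]
By (\ref{peakest}), $\|u_k\|_F$ is bounded independently of~$k$ and of the
points. Given $v\in\cV$ and a neighbourhood of it, let $v^k$ be obtained
from~$v$ by replacing $v_j$ with $v_j+\delta u_k$. For small $\delta>0$, all
$v^k$ lie in this neighbourhood.

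We shall choose the points such that the $p_l$ and $\sigma(p_l)$ are
pairwise distinct. Put $P:=\{p_1,\ldots,p_{2\ell}\}$. By (\ref{peakest}),
$u_k\to0$ uniformly, and $u_k'\to0$ uniformly outside each neighbourhood of
$P\cup\sigma(P)$. Since
$\Theta_{v^k}(x)=\Theta_v(x)+\delta\chi_j(x)u_k$, conditions (a) and~(b) of
Lemma~\ref{baire} follow. Moreover,
$u_k'(p_l)\xi\to\lambda_{p_l}(\xi)\,c_le_l(p_l)$. Hence $g_{v^k,x}'(p_l)$
converges to $A_l(x,p_l)$, uniformly in $x\in K$, where
\[
A_l(x,p)\,\xi:=g_{v,x}'(p)\,\xi
+\delta\,\chi_j(x)\,\lambda_p(\xi)\,J(x,p)\big(c_le_l(p)\big)
\quad\mbox{for $\xi\in T_pM^*$.}
\]
Here $J(x,p)\colon T_pM^*\to T_{g_{v,x}(p)}M^*$ is the complex linear
isomorphism $\partial_2\alpha$, taken at the point $\pr(\Theta_v(x))(p)$. We
take $\delta$ so small that all maps $A_l(x,p)$ are injective, and put
$\Pi_l(x,p):=A_l(x,p)(T_p(\partial T_r))$.

Fix $p_0\in O$. By (\ref{tangent}), there is $\xi\in T_{p_0}(\partial T_r)$
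with $\lambda_{p_0}(\xi)=i$. The vectors $iJ(x,p_0)(c_le_l(p_0))$ span
$T_{g_{v,x}(p_0)}M^*$ over~$\R$. So one of them lies outside the real
hyperplane $\tau_{v,x}(p_0)$. For this~$l$, we have
$\Pi_l(x,p_0)\not=\tau_{v,x}(p_0)$ if $\chi_j(x)>0$. By compactness, there is
$\eta>0$ such that
\[
\max_l\,|\Pi_l(x,p_l)-\tau_{v,x}(p_l)|\geq2\eta
\]
for all $x\in K$ with $\chi_j(x)\geq1/n$, and all $p_1,\ldots,p_{2\ell}$
close to~$p_0$. Choosing such points, distinct as required above, we obtain
condition~(c). The claim is proved.\\[2mm]
\emph{Step 3: The enlarged family is rough.}
Fix $v$ with property~$(*)$. Consider the family which consists of the old
maps $\theta(x)$, $x\in X$, and the new maps $g_{v,x}$, $x\in K\setminus D$,
with radius~$r$. It is indexed by the disjoint union of $X$ and
$K\setminus D$. Condition (R3) holds by compactness of~$K$.

If a piece of a new hypersurface were $C^2$, then $\tau_{v,x}$ would be
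Lipschitz on some basic set $O\not=\emptyset$. This contradicts $(*)$ with
$O'=\emptyset$. So (R1) holds.

To prove (R2), let $g$ and $\tilde g$ be members of the family, and let
$\psi$ take a piece of the hypersurface of~$g$ into that of~$\tilde g$, and
thus onto a piece of it. We may assume that one of the two members is new,
and, after inverting~$\psi$, that $g$ is new. The $C^1$-map
$\kappa:=\tilde g^{-1}\circ\psi\circ g$ is defined on a piece of
$\partial T_r$, and
\[
\tau_g(p)=\psi'(g(p))^{-1}\big(\tau_{\tilde g}(\kappa(p))\big).
\]
The right-hand side is a locally Lipschitz function of $g(p)$ and
$\tau_{\tilde g}(\kappa(p))$. Hence, for each~$p$ and each neighbourhood
$O'$ of $\kappa(p)$, all small neighbourhoods~$O$ of~$p$ satisfy
\[
\osc(\tau_g,O,t)\leq c\,\osc(\tau_{\tilde g},O',ct)+ct
\quad\mbox{for all $t>0$,}
\]
with some $c\in\N$. If $\tilde g$ is old, the right-hand side is at most
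$2c\,\mu(ct)$, which contradicts~$(*)$. So $\tilde g$ is new. Now $(*)$ shows
that $g$ and $\tilde g$ have the same index, and that
$\kappa(p)\in\{p,\sigma(p)\}$ for all~$p$. As $\sigma$ has no fixed points on
$\partial T_r$, one of the two alternatives holds on a whole piece.

Suppose that $\kappa=\sigma$ there. Since $g$ commutes with~$\sigma$, a piece
of $g(\partial T_r)$ lies in the zero set of the real analytic map
$\psi-\sigma$ to~$\C^\ell$. The derivative of this map vanishes nowhere, as
$\psi$ is holomorphic and $\sigma$ is antiholomorphic. So the piece is
locally contained in a real analytic hypersurface, and is open in it. This
contradicts~(R1). Therefore $\kappa$ is the identity on a piece. Then the
holomorphic map $\psi-\id$ vanishes on a real hypersurface, and hence
identically. This proves (R2).

By Lemma~\ref{free}, members with distinct indices are distinct. So
$Y:=\Theta_v(K\setminus D)$ is disjoint from~$X$, and $X\cup Y\in\cX$. Thus
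$\Theta_v$ is as required in~(F2).
\end{proof}

\section{Free families in current groups}
Let $L$ be a connected, non-solvable, finite-dimensional Lie group, with Lie
algebra $\cl\cong\R^m$. The group $C^\omega(M,L)$ is a Lie group, and
$y\mapsto\exp_L\circ\,y$ is the inverse of a chart on some $0$-neighbourhood
in $C^\omega(M,\cl)$ (see \cite{KaM,DGS}).
\begin{prop}\label{propcur}
Let $W$ be a small neighbourhood in a local Lie group modelled on a Silva
space $E=C^\omega(M,\cl)\times E'$. If $\theta(x):=\exp_L\circ\pr(x)$ defines
a local homomorphism $W\to C^\omega(M,L)$, then $\theta$ admits free
perturbations.
\end{prop}
\begin{proof}
Call a family of real analytic functions on~$M$ \emph{independent} if
$R(y_1,\ldots,y_n)\not=0$ in $C^\omega(M,\C)$ for each finite subfamily
$y_1,\ldots,y_n$ and each non-zero entire function~$R$ on~$\C^n$. Let $\cX$
be the set of all $X\sub W$ such that the $m$ coordinates of the maps
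$\pr(x)$, $x\in X$, form an independent family and extend holomorphically to
a common tube.

To prove (F1), let $w$ be a non-trivial reduced word in $n$ variables. The
connected Lie group $\Ad(L)$ is not solvable. It has a subgroup locally
isomorphic to $\mathrm{SL}_2(\R)$ or $\mathrm{SU}(2)$, and hence a
non-abelian free subgroup. So the analytic word map of~$w$ on $\Ad(L)^n$ is
not constant near the identity. Thus some matrix entry of
\[
(y_1,\ldots,y_n)\mapsto w(e^{\ad y_1},\ldots,e^{\ad y_n})-\id
\]
is a non-zero entire function on $\cl_\C^n$. By independence,
$w(\theta(x_1),\ldots,\theta(x_n))$ is not the identity for distinct
$x_1,\ldots,x_n\in X$.

To prove (F2), let $X$, $D$, $K$ and $N$ be given. Choose $r$ such that the
coordinates belonging to~$X$, which we call old, are holomorphic near
$\wb{T_r}$, and such that $\pr(K)$ is compact in $F:=F^0_r$. Choose $\ve>0$
such that $u\in N$ and $K+u\sub W$ if $\|u\|_F\leq\ve$. Let $\chi_j$, $\cV$
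and $\Theta_v$ be as in~\ref{pert}, and $\mu(t):=t$.

Fix $j,n,n'\in\N$, $l\in\{1,\ldots,m\}$ and a non-empty set~$O$ from a
countable basis for $\partial T_r$. Let $O':=\partial T_r$ and
\[
Z:=\{(x_1,\ldots,x_n)\in K^n\colon\chi_j(x_1)\geq1/n',\
\chi_j(x_2)=\cdots=\chi_j(x_n)=0\}.
\]
Let $a$ be the $l$th coordinate of $\pr(\Theta_v(x_1))$, and $b$ be the tuple
of all other coordinates of $\pr(\Theta_v(x_1)),\ldots,\pr(\Theta_v(x_n))$.
Pick $p\in O$, and obtain $v^k$ from~$v$ by adding
$\delta(e^{kh_p}+e^{kh_{\sigma(p)}})$ to the $l$th coordinate of~$v_j$, with
$\delta>0$ small. This does not change~$b$. By (\ref{peakest}), the
hypotheses of Lemma~\ref{baire} hold with $P=\{p\}$ and $\eta=\delta/(2n')$.
By Baire's Theorem, we find $v\in\cV$ with the following property. Call the
coordinates of the maps $\pr(\Theta_v(x))$, $x\in K\setminus D$, new. Then no
new coordinate is $\mu$-dominated on a non-empty open subset of
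$\partial T_r$ by a finite tuple of other new coordinates.

It remains to show that the old and new coordinates together are
independent; this also shows that $\Theta_v(K\setminus D)$ is disjoint
from~$X$. Suppose that $R(y,y')=0$ on~$M$, and hence on~$\wb{T_r}$, for a
non-zero entire function~$R$, a tuple~$y$ of old coordinates and a
tuple~$y'$ of new ones.

If all partial derivatives of~$R$ in the new variables vanish along
$(y,y')$, then $R(y(z),\cdot)=0$ for all~$z$. Fixing the new variables at a
value~$c$ with $R(\cdot,c)\not=0$, we contradict the independence of the old
coordinates. Hence there are a partial derivative $R_1$ of~$R$ (possibly of
order zero) and a new variable $y'_s$ such that $R_1(y,y')$ vanishes
identically, but $(\partial R_1/\partial y'_s)(y,y')$ does not. By the
Maximum Principle, the latter function is non-zero at some
$p\in\partial T_r$. Near~$p$, the Implicit Function Theorem expresses $y'_s$
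as a holomorphic function of the other entries of $(y,y')$. The old entries
are Lipschitz on $\partial T_r$. Thus $y'_s$ is $\mu$-dominated near~$p$ by
the other new entries, contrary to the choice of~$v$.
\end{proof}

\section{Proof of Theorem~C}
Let $E_0:=\Lie(G)$. Since $\theta$ is a submersion at the identity, $\cG$ has
a chart with values in a product $E=E_0\times E'$ in which $\theta$ is the
projection, followed by the inverse of a chart for~$G$. Here $E$ is a Silva
space, being isomorphic to the modelling space of~$\cG$. After a change of
charts in the first factor, we have $\theta(x)=\alpha\circ\pr(x)$ or
$\theta(x)=\exp_L\circ\pr(x)$, respectively, on a small neighbourhood~$W$.
In the first case, we may assume that $\pr(W)\sub W_0$.

By Proposition~\ref{propdiff} or~\ref{propcur}, $\theta\colon W\to G$ admits
free perturbations. Let $H\sub G$ and $\phi$ be as in Theorem~E, and identify
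$\Lie(H)$ with $\Lie(\cG)$ by means of $\Lie(\phi)$. The inclusion
$\iota\colon H\to G$ coincides with $\theta\circ\phi$ near the identity. It
is therefore smooth, and $\Lie(\iota)=\Lie(\theta)$. $\,\square$

\section{Proofs for Theorems~A and~B}
{\bf Proof of Theorem~A.}
Apply Theorem~C to the identity map of $G:=\Diff^\omega(M)$. This gives (a)
and~(b), since a free group has no non-trivial divisible subgroups. Each
continuous one-parameter subgroup of the universal covering group of~$H$ has
values in the discrete kernel of the covering, and is trivial. So neither
$H$ nor its covering group has an exponential function, unlike the covering
group of~$G_0$. This proves the final assertions.

For~(c), we use that the evolution map
$\Evol\colon L^1([0,1],\cg)\to C([0,1],G)$ is continuous, where
$\cg:=\Lie(G)$; see \cite[Theorem~C]{Glo}. Let $y\in\cg$. By~(a), there is a
smooth curve~$c$ in~$G$ with values in $\iota(H)$, such that $c(0)=\id_M$ and
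$\dot c(0)=y$. Let $\delta c$ be its left logarithmic derivative, and define
\[
\gamma_n(t):=\delta c(t-k/n)\quad\mbox{for $t\in[k/n,(k+1)/n[$,
$\;0\leq k<n$.}
\]
Then $\gamma_n\to y$ uniformly, whence
$c(1/n)^n=\Evol(\gamma_n)(1)\to\exp_G(y)$. The closure of $\iota(H)$
therefore contains $\Evol(\gamma)(1)$ for each step function~$\gamma$, and
hence for each continuous curve~$\gamma$. Every element of $G_0$ is the end
point of a smooth path starting at~$\id_M$, and thus is of this form.
$\,\square$\\[3mm]
{\bf Proof of Theorem~B.}
(a) Let $G$ be a group as in Theorem~C with Lie algebra~$\cg$. Since $\cz$ is
complete, $\omega$ integrates to a local group cocycle
\cite[Section~6]{Ne1}. That is, there is a smooth $\cz$-valued map~$f$ near
$(e,e)$ in $G\times G$ such that
\[
(g,a)(g',a'):=(gg',\,a+a'+f(g,g'))
\]
defines a local Lie group with Lie algebra $\cg\oplus_\omega\cz$. No
condition on the periods is needed for this. Theorem~C applies to the
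projection onto~$G$.\\[2mm]
(b) The argument is the usual one for the integrality of the level
(cf.~\cite{PaS}). Let $\Sph^1=\R/2\pi\Z$ and $\kappa(x,y):=-\tr(xy)$ for
$x,y\in\su(2)$. Define
\[
\omega_0(x,y):=\frac1{2\pi}\int_0^{2\pi}\kappa(x(t),y'(t))\,dt
\quad\mbox{for $x,y\in C^\omega(\Sph^1,\su(2))$,}
\]
and $\omega((x_1,x_2),(y_1,y_2)):=\omega_0(x_1,y_1)+\sqrt2\,\omega_0(x_2,y_2)$.
Suppose that $\widehat{\cg}:=\cg\oplus_\omega\R$ is the Lie algebra of a
regular Lie group~$\widehat{G}$. By \cite[Theorem~8.1]{Mil}, each continuous
homomorphism from the Lie algebra of a simply connected Lie group to
$\widehat{\cg}$ then integrates to a smooth group homomorphism.

Let $h:=\mathrm{diag}(i,-i)$, so that $\kappa(h,h)=2$ and $e^{\pi h}=-1$. For
$y\in\su(2)$, consider the loop $\beta(y)(t):=e^{th/2}ye^{-th/2}$. Then
$\beta$ is a Lie algebra homomorphism, $\beta(h)=h$, and
\[
\omega_0(\beta(x),\beta(y))=\tfrac12\,\kappa(x,[h,y])
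=-\tfrac12\,\kappa(h,[x,y]).
\]
Using the first summand of $\su(2)\oplus\su(2)$, we get two homomorphisms
$\su(2)\to\widehat{\cg}$, namely
\[
y\mapsto(y,0)\qquad\mbox{and}\qquad
y\mapsto\big(\beta(y),-\tfrac12\kappa(h,y)\big).
\]
Both integrate to $\mathrm{SU}(2)$. Hence $2\pi(h,0)$ and $2\pi(h,-1)$ have
trivial exponential in~$\widehat{G}$. As these two elements commute, it
follows that $\exp_{\widehat{G}}(0,2\pi)=e$. In the same way, the second
summand gives $\exp_{\widehat{G}}(0,2\pi\sqrt2)=e$. So the one-parameter
group $t\mapsto\exp_{\widehat{G}}(0,t)$ is trivial on a dense subgroup
of~$\R$, and hence constant. But its derivative at~$0$ is $(0,1)\not=0$, a
contradiction. $\,\square$

\end{document}
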